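\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\cR}{\mathcal R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\wt}{\widetilde}
\newcommand{\oQ}{\overline{Q_0}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Error estimates up to the spectrum]{Error estimates up to the spectrum in homogenization of second order elliptic systems in $\R^d$ with lower order terms}
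\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_\eps$ be a nonnegative second order elliptic operator in $L_2(\R^d;\C^n)$ with measurable $\eps$-periodic coefficients and singular lower order terms. Meshkova and Suslina approximated its generalized resolvent $(B_\eps-\zeta Q_0(x/\eps))^{-1}$ with an error $C\eps|\zeta|^{-1/2}c(\phi)^2$, where $\phi=\arg\zeta$ and $c(\phi)$ blows up as $\zeta$ approaches the positive half-line. We show that, between cut-offs to a ball of radius $R\le\infty$, the factor $c(\phi)$ can be replaced by $\min\{c(\phi),1+R|\zeta|^{1/2}\}$, provided $\eps|\zeta|^{1/2}$ is small and $\zeta$ avoids a neighborhood of a finite set. The same holds for the gradient and the flux. This gives operator error estimates on the continuous spectrum, for every weight $\langle x\rangle^{-s}$, $s>1/2$. An example shows that these $L_2$-estimates are sharp in $\eps$, $\zeta$, and $R$. We also construct approximations for which, already in the unweighted norm, the $\phi$-dependent part of the error is of arbitrarily high order in $\eps|\zeta|^{1/2}$.
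\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the accuracy of periodic homogenization when the spectral parameter is close to the spectrum or lies on it.

\subsection{Statement of the problem}
For a function $\psi$ periodic with respect to a lattice $\Gamma\subset\R^d$, let $\overline\psi$ be its mean value, and let $\psi^\eps(x)=\psi(x/\eps)$. We deal with the operators
\begin{equation}\label{B}
B_\eps=b(\D)^*g^\eps b(\D)+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+Q^\eps\ge0
\end{equation}
in $L_2(\R^d;\C^n)$, under exactly the assumptions of \cite{MSu1}. Let $B^0$ be the effective operator, and let $Q_0$ be a bounded and uniformly positive periodic matrix. The problem is to compare
\[
\cR_\eps(\zeta)=(B_\eps-\zeta Q_0^\eps)^{-1}\quad\text{and}\quad \cR_0(\zeta)=(B^0-\zeta\oQ)^{-1}.
\]

\subsection{A survey of known results}
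For a fixed regular point, estimates of order $\eps$ in the $(L_2\to L_2)$- and $(L_2\to H^1)$-norms go back to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu1,BSu3}. Another method is due to V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhP}, and singular lower order terms were included in \cite{Su1}. Correctors improve the $L_2$-error at a fixed point to $O(\eps^2)$; see \cite{BSu2,Su2,P1}, and \cite{VSu,P2} for further terms.

The dependence on $\zeta=|\zeta|e^{i\phi}$ was found by Suslina \cite{Su3} for operators without lower order terms. For the operator \eqref{B}, Yu.~M.~Meshkova and Suslina \cite[Theorems 4.1, 4.2, 4.4]{MSu1} proved that
\begin{align}
\|\cR_\eps-\cR_0\|+\|\cR_\eps-\cR_0-\eps K\|&\le C\eps|\zeta|^{-1/2}c(\phi)^2,\label{old0}\\
\|\D(\cR_\eps-\cR_0-\eps K)\|+\|g^\eps b(\D)\cR_\eps-G\|&\le C\eps\,c(\phi)^2\label{old1}
\end{align}
for $\zeta\notin\R_+$, $|\zeta|\ge1$, and $0<\eps\le1$. Here $K$ is a corrector, $G$ approximates the flux, and $c(\phi)=|\zeta|/\dist(\zeta,\R_+)$. Later these estimates were carried over to bounded domains \cite{MSu2}. For H\"older coefficients and $\zeta$ in a sector, $L_p$-versions were obtained by W.~Wang \cite{W}.

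For $\zeta=\lambda+i\nu$ with $\lambda>0$ fixed, the bound \eqref{old0} is of order $\eps\nu^{-2}$, and so it is small only if $\nu\gg\eps^{1/2}$. The same limitation appears in the work closest to ours, the note \cite{BSu4}. There it is shown that the resolvent at the point $\lambda\pm i\eps^\sigma$, bordered by weights $\langle x\rangle^{-s}$ with $s>1/2$, has a norm limit as $\eps\to0$ if $0<\sigma<1/2$. For a fixed period, the limiting absorption principle is known in many situations \cite{G,GN,MT,Ma}. At real frequencies, homogenization error estimates are available for the different problem of scattering by a bounded periodic obstacle; see \cite{CK} and the references there.

\subsection{Main results}
Let $\chi_R$ be the indicator of the ball $\{|x|\le R\}$, with $\chi_\infty=1$. In this subsection we assume that $|\zeta|\ge1$, that $\eps|\zeta|^{1/2}$ is small, and that $\zeta$ is separated from a finite set $\mathcal T$, the thresholds of $B^0$. We prove that
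\begin{equation}\label{new}
\|\chi_R(\cR_\eps-\cR_0)\chi_R\|\le C\eps|\zeta|^{-1/2}\min\bigl\{c(\phi),\,1+R|\zeta|^{1/2}\bigr\}^2,\quad 0<R\le\infty,
\end{equation}
and that \eqref{old1} improves in the same way. For $R=\infty$ this is \eqref{old0}. For $R<\infty$ the estimate is uniform in $\phi\in(0,2\pi)$ and remains true on the spectrum. Theorem~\ref{T1} is more precise: it allows two different radii and also $|\zeta|<1$. It implies that for every fixed $\lambda\in\R_+\setminus\mathcal T$
\begin{multline}\label{newW}
\bigl\|\langle x\rangle^{-s}\bigl(\cR_\eps(\lambda\pm i0)-\cR_0(\lambda\pm i0)\bigr)\langle x\rangle^{-s}\bigr\|\\
\le C\begin{cases}\eps^{s-1/2},&1/2<s<3/2,\\ \eps|\ln\eps|^{1/2},&s=3/2,\\ \eps,&s>3/2.\end{cases}
\end{multline}
An explicit example shows that \eqref{new} and \eqref{newW} are sharp. In particular, the exponent of $c(\phi)$ in \eqref{old0} cannot be lowered in general.

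Thus, to do better in the unweighted norm one has to change the approximation. For every $N\ge2$ we construct, from finitely many cell problems, an operator $\cR^{(N)}_\eps$ such that
\begin{equation}\label{newN}
\|\cR_\eps-\cR_\eps^{(N)}\|\le C\eps^2+C\bigl(C_2\eps|\zeta|^{1/2}\bigr)^N|\zeta|^{-1}c(\phi)^2 .
\end{equation}
Here the constants do not depend on $N$, and the thresholds need not be avoided.

\subsection{Method}
As in \cite{BSu1}, we begin with scaling and the Floquet--Bloch decomposition. A Schur complement then reduces each fiber to an $(n\times n)$-matrix which is holomorphic in the quasimomentum $k$ and in the spectral parameter. This device is standard (see \cite{SZ}, and \cite{CW} for a related fiberwise approach to homogenization). Its Taylor expansion is a form of the higher order homogenized equations of \cite{BaPa}.

Next, we move $k$ into the complex domain, an idea used by C.~G\'erard \cite{G} for resonances. The direction of the shift comes from a positivity condition of Mourre type; our treatment of thresholds is a semialgebraic version of that of G\'erard and F.~Nier \cite{GN}. The point of the present paper is that one deformation, built from the effective symbol alone and of size adapted to $R$, serves the exact symbol and all its truncations at once, uniformly in $\eps$ and $\zeta$. The symbols can therefore be subtracted on the deformed contour. Individual band functions are never used, so no assumption on their multiplicity is needed. To treat two different radii we use a quadratic estimate in the spirit of \cite{Mo}; the resulting bounds are of Agmon--H\"ormander type \cite{AH}.

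\subsection{Plan of the paper}
Section~\ref{S1} describes the operators and the thresholds. The reduction of the fibers is carried out in Section~\ref{S2}, and the deformation in Section~\ref{S3}. The main theorems are stated in Section~\ref{S4}. The upper bounds are proved in Section~\ref{S5}, and the lower bounds in Section~\ref{S6}. Section~\ref{S7} contains a special case and applications.

\subsection{Notation}
We write $\D=-i\nabla$, $\R_+=[0,\infty)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A star denotes the adjoint, and also complex conjugation of numbers and of points of $\C^d$. For a matrix $T$, the symbol $|T|$ is the operator norm, $\Re T=(T+T^*)/2$, and $\Im T=(T-T^*)/2i$. Unmarked norms are $L_2$-norms or $(L_2\to L_2)$-norms. The derivative along a vector $e$ is $\partial_e$. Constants $C,c>0$ may change from line to line, but never depend on $\eps$, $\zeta$, $N$, or the radii of the cut-offs.

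\section{The class of operators. Thresholds of the effective operator}\label{S1}

\subsection{The operator $B_\eps$}
Let $\Omega$ be the half-open elementary cell of $\Gamma$ centered at the origin. Let $\wt\Omega$ be the central Brillouin zone of the dual lattice, and $r_0$ its inradius. The coefficients are $\Gamma$-periodic and satisfy the following conditions of \cite{MSu1}.

\begin{itemize}
\item $b(\D)=\sum b_jD_j$ with constant $(m\times n)$-matrices $b_j$, and $\alpha_0|\xi|^2\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2$ for $\xi\in\R^d$, where $\alpha_0>0$.
\item The $(m\times m)$-matrix $g$ and the $(n\times n)$-matrix $Q_0$ are positive, and $g^{\pm1},Q_0^{\pm1}\in L_\infty$. We put $q=\|Q_0^{-1}\|_{L_\infty}^{-1}$.
\item $a_j\in L_\rho(\Omega)$, where $\rho=2$ if $d=1$ and $\rho>d$ if $d\ge2$. Thus $a_j^*$ is a bounded multiplier from $H^1(\Omega)$ to $L_2(\Omega)$.
\item $Q=\mu+c_5Q_0$, where $c_5\ge0$ and $\mu$ is a Hermitian matrix measure such that, for $u\in H^1(\Omega;\C^n)$,
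\[
-\wt c\,\|\D u\|^2-c_0\|u\|^2\le\int_\Omega\langle d\mu\,u,u\rangle\le\wt c_2\|\D u\|^2+c_3\|u\|^2,
\]
with $\wt c<\alpha_0\|g^{-1}\|_{L_\infty}^{-1}$. We put $\mu^\eps(\,\cdot\,)=\eps^d\mu(\eps^{-1}\cdot\,)$.
\end{itemize}
For $0<\eps\le1$, the quadratic form $b_\eps$ of the expression \eqref{B} is closed on $H^1(\R^d;\C^n)$ and defines $B_\eps$.

\subsection{The effective operator and the corrector}
Let $\Lambda$ and $\wt\Lambda$ be the periodic $H^1$-solutions with zero mean of
\begin{equation}\label{cell}
b(\D)^*g\,(b(\D)\Lambda+\mathbf 1_m)=0,\qquad b(\D)^*g\,b(\D)\wt\Lambda+\sum_jD_ja_j^*=0 .
\end{equation}
Put $\wt g=g(b(\D)\Lambda+\mathbf 1_m)$. Let $g^0$, $V$, and $W$ be the mean values of $\wt g$, $(b(\D)\Lambda)^*g\,b(\D)\wt\Lambda$, and $(b(\D)\wt\Lambda)^*g\,b(\D)\wt\Lambda$. Then $B^0=L_0(\D)$, where
\[
L_0(\xi)=b(\xi)^*g^0b(\xi)-b(\xi)^*V-V^*b(\xi)+\sum_j\overline{(a_j+a_j^*)}\,\xi_j+\overline Q-W .
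\]
By \cite[Subsections 1.7 and 1.10]{MSu1}, one can choose $c_5$ and $c_*>0$ so that
\begin{equation}\label{coer}
b_\eps[u,u]\ge c_*\|\D u\|^2\quad(0<\eps\le1),\qquad L_0(\xi)\ge c_*|\xi|^2 .
\end{equation}
We fix any such choice. The lattice, the dimensions, and the constants and norms introduced so far are called the \emph{initial data}.

The Steklov operator $(S_\eps u)(x)=|\Omega|^{-1}\int_\Omega u(x-\eps y)\,dy$ has the symbol $\mathsf s(\eps\xi)$, where $\mathsf s$ is entire and $\mathsf s(0)=1$. For periodic $\psi\in L_2(\Omega)$ one has
\begin{equation}\label{stek}
\|\psi^\eps S_\eps\|\le|\Omega|^{-1/2}\|\psi\|_{L_2(\Omega)};
\end{equation}
see \cite{ZhP} or \cite[Proposition 3.2]{MSu1}. The operators in \eqref{old0} and \eqref{old1} are
\[
K=(\Lambda^\eps b(\D)+\wt\Lambda^\eps)S_\eps\cR_0,\qquad
G=\bigl(\wt g^{\,\eps}b(\D)+g^\eps(b(\D)\wt\Lambda)^\eps\bigr)S_\eps\cR_0 .
\]

\subsection{Thresholds}
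A pair $(\xi,\lambda)\in\R^d\times\R$ is called \emph{critical} if the kernel of $L_0(\xi)-\lambda\oQ$ is nontrivial and there is no $e\in\R^d$ for which the form of $\partial_eL_0(\xi)$ is positive definite on this kernel. In this case $\lambda$ is called a \emph{threshold}. Let $\mathcal T$ be the set of thresholds. Let $\lambda_\flat\ge0$ be the least $\lambda$ for which $L_0(\xi)-\lambda\oQ$ is singular for some $\xi$; it exists by \eqref{coer}.

\begin{lemma}\label{Lthr}
The set $\mathcal T$ is finite and contains $\lambda_\flat$.
\end{lemma}

\begin{proof}
Let $u\ne0$ lie in the kernel of $L_0(\xi_0)-\lambda_\flat\oQ$. The nonnegative function $\langle(L_0(\xi)-\lambda_\flat\oQ)u,u\rangle$ vanishes at $\xi_0$, and hence so does its gradient. Thus $\lambda_\flat\in\mathcal T$.

We use three facts on semialgebraic sets \cite[Chapters 2, 6, 7]{vdD}. Sets defined from them by first order formulas are semialgebraic; a semialgebraic surjection has a semialgebraic section; and a semialgebraic function of one variable is $C^1$ outside a finite set.

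By the first fact, the critical pairs with a given dimension of the kernel form a semialgebraic set. If $\mathcal T$ is infinite, the projection of one of these sets to the $\lambda$-axis contains an interval. On a smaller interval we get a $C^1$-curve $(\xi(\lambda),\lambda)$ of critical pairs along which the kernel has constant dimension. The orthogonal projection $\pi(\lambda)$ onto the kernel is then $C^1$. Differentiating $(L_0(\xi(\lambda))-\lambda\oQ)\pi(\lambda)=0$ and multiplying by $\pi$ on the left, we obtain $\pi(\partial_{\xi'(\lambda)}L_0)\pi=\pi\oQ\pi$. This contradicts criticality.
\end{proof}

If $a_j=0$ and $Q=0$, Euler's identity gives $\mathcal T=\{0\}$.

\section{Auxiliary statements}\label{S2}

\subsection{The fibers}
Let $\fH=L_2(\Omega;\C^n)$ with the measure $|\Omega|^{-1}dy$. Let $\fH^1$ be the corresponding periodic Sobolev space and $\fH^{-1}$ its antidual. By $\iota:\C^n\to\fH^1$ we denote the embedding of constants, so that $\iota^*$ is the mean value. The scaled Gelfand transformation
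\[
\wt f(k)(y)=\Bigl(\frac{\eps^d|\Omega|}{|\wt\Omega|}\Bigr)^{1/2}\sum_{a\in\Gamma}e^{-ik\cdot(y+a)}f(\eps(y+a))
\]
is unitary from $L_2(\R^d;\C^n)$ onto $L_2(\wt\Omega;\fH)$. If $f$ has compact support, $\wt f$ is an entire function of $k$. The transformation takes $\eps\D$ to $\D+k$, and multiplication by $\psi^\eps$ to multiplication by $\psi$. It takes $\cR_\eps(\zeta)$ to multiplication by $\eps^2P(k,\eps,\eps^2\zeta)^{-1}$ (cf.\ \cite{Su1}). Here $P(k,\eps,z)=P_0+P_1+P_2:\fH^1\to\fH^{-1}$, and
\begin{align*}
P_0&=b(\D)^*g\,b(\D),\\
P_1&=b(\D)^*g\,b(k)+b(k^*)^*g\,b(\D)+\eps\sum_j(a_jD_j+D_ja_j^*),\\
P_2&=b(k^*)^*g\,b(k)+\eps\sum_jk_j(a_j+a_j^*)+\eps^2Q-zQ_0 .
\end{align*}
We allow $k\in\C^d$ and $z\in\C$. If $k$ and $\eps$ have weight one and $z$ has weight two, then $P_j$ is a homogeneous polynomial of degree $j$. Also $P_j(k,\eps,z)^*=P_j(k^*,\eps,z^*)$. By \eqref{coer} and continuity in $k$,
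\begin{equation}\label{fcoer}
(P(k,\eps,0)u,u)\ge c_*\|(\D+k)u\|^2\ge c_*|k|^2\|u\|^2,\qquad k\in\wt\Omega,\quad 0<\eps\le1 .
\end{equation}

\subsection{The Schur complement}
The operator $P_0$ annihilates constants and is coercive on functions with zero mean. Hence there is a bounded operator $J=J^*:\fH^{-1}\to\fH^1$ with $\iota^*J=0$ and $P_0J=I-\iota\iota^*$. Put $X_{-1}=0$, $X_0=\iota$, and, for $j\ge1$,
\begin{equation}\label{rec}
X_j=-J(P_1X_{j-1}+P_2X_{j-2}),\qquad F_j=\iota^*(P_1X_{j-1}+P_2X_{j-2}).
\end{equation}
These are homogeneous polynomials of degree $j$ in $(k,\eps,z)$. The coefficients of $F_j$ are constant $(n\times n)$-matrices. Those of $X_j=X_j(y;k,\eps,z)$ are periodic matrices of class $H^1$, found from cell problems for $P_0$.

\begin{lemma}\label{Lfirst}
We have $F_1=0$, $X_1=\Lambda b(k)+\eps\wt\Lambda$, and $F_2=\eps^2L_0(k/\eps)-z\oQ$.
\end{lemma}

\begin{proof}
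In each term of $P_1$ a derivative falls on one of the two arguments of the form, so $F_1=\iota^*P_1\iota=0$. The formula for $X_1=-JP_1\iota$ is \eqref{cell}. Since $P_1\iota=-P_0X_1$, for real $k$ we get $F_2=\iota^*P_2\iota-X_1^*P_0X_1$. By \eqref{cell}, the mean of $(b(\D)\Lambda)^*g\,b(\D)\Lambda$ is $\overline g-g^0$. Therefore
\[
X_1^*P_0X_1=b(k)^*(\overline g-g^0)b(k)+\eps\bigl(b(k)^*V+V^*b(k)\bigr)+\eps^2W,
\]
and the formula for $F_2$ follows.
\end{proof}

Suppose that $|k|\le p$, $\eps\le p$, and $|z|\le p^2$. For $j=1,2$ we have $\|P_j\|_{\fH^1\to\fH^{-1}}\le Cp^j$, so there is $C_1\ge1$ such that $\|JP_j\|_{\fH^1\to\fH^1}\le\frac12(C_1p)^j$. By induction,
\begin{equation}\label{geom}
\|X_j\|_{\C^n\to\fH^1}\le(C_1p)^j,\qquad |F_j|\le Cp^2(C_1p)^{j-2}.
\end{equation}
Let $C_1p\le1/2$ and $P'=P_1+P_2$. Then $\|JP'\|_{\fH^1\to\fH^1}\le3/8$, and
\[
E=(I+JP')^{-1}J,\quad X=(I+JP')^{-1}\iota,\quad Y=\iota^*(I-P'E),\quad F=\iota^*P'X
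\]
are uniformly bounded holomorphic functions of $(k,z)$; here $E:\fH^{-1}\to\fH^1$. By \eqref{rec}, $X=\sum_{j\ge0}X_j$ and $F=\sum_{j\ge2}F_j$. The Neumann series show that $Y(k,\eps,z)=X(k^*,\eps,z^*)^*$ and $F(k,\eps,z)=F(k^*,\eps,z^*)^*$. In particular, every $F_j$ is Hermitian for real arguments. From $X=\iota-JP'X$ and $E=J-JP'E$ we get $PX=\iota F$ and $PE=I-\iota Y$. Hence, whenever $P$ and $F$ are invertible,
\begin{equation}\label{schur}
P^{-1}=E+XF^{-1}Y .
\end{equation}

For $N\ge1$, put
\[
X^{(N)}=\sum_{j=0}^NX_j,\qquad Y^{(N)}(k,\eps,z)=X^{(N)}(k^*,\eps,z^*)^*,\qquad F^{(N)}=\sum_{j=2}^{N+1}F_j .
\]
\emph{From now on, $\Phi(k,z)$ denotes any of the matrices $F$, $F^{(1)}=F_2$, $F^{(2)},\dots$, with $\eps$ fixed.} All estimates are uniform in this choice.

\subsection{Preliminary estimates}
Put
\[
\vk=\max\{1,|\zeta|^{1/2}\},\qquad t=\eps\vk,\qquad p=p(k)=|k|+2t .
\]
Then $\eps\le t$ and $|\eps^2\zeta|\le t^2$. Fix $A\ge1$ with $c_*A^2\ge2\|Q_0\|_{L_\infty}$. Let $0<r_*\le\min\{r_0,(8C_1)^{-1}\}$. We always assume that $3At\le r_*$.

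Let $k\in\C^d$, $|k|\le r_*$, and $|z|\le2t^2$. Then $C_1p\le1/4$. Applying \eqref{geom} with $2p$ in place of $p$ and using the Cauchy inequalities, we obtain, for $|\alpha|+j\le2$,
\begin{equation}\label{cauchy}
|\partial_k^\alpha\partial_z^j\Phi|\le Cp^{2-|\alpha|-2j},\qquad
|\partial_k^\alpha\partial_z^j(\Phi-F_2)|\le Cp^{3-|\alpha|-2j}.
\end{equation}

\begin{lemma}\label{Lrough}
One can fix $r_*$, depending only on the initial data, so that for real $k$ and $|z|\le2t^2$
\begin{align}
-\Im\Phi(k,z)&\ge\tfrac q2\Im z&&\text{if }|k|\le r_*,\ \Im z\ge0,\label{diss}\\
|\Phi(k,z)^{-1}|&\le Cp^{-2}&&\text{if }2At\le|k|\le r_*,\label{outer}\\
\|P(k,\eps,z)^{-1}\|_{\fH^{-1}\to\fH^1}&\le C&&\text{if }k\in\wt\Omega,\ |k|\ge r_*.\label{far}
\end{align}
\end{lemma}

\begin{proof}
The matrix $\Phi(k,\Re z)$ is Hermitian, and $\partial_z\Phi=-\oQ+O(r_*)$ by \eqref{cauchy}. This gives \eqref{diss} for small $r_*$. If $|k|\ge2At$, then $p\le2|k|$ and
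\begin{equation}\label{small}
|z|\,\|Q_0\|_{L_\infty}\le c_*|k|^2/4 .
\end{equation}
If also $|k|\le r_*$, then $\Re\Phi\ge\frac34c_*|k|^2-C|k|^3\ge\frac12c_*|k|^2$ for small $r_*$, which proves \eqref{outer}. If $|k|\ge r_*$, then \eqref{fcoer} and \eqref{small} give $\Re(Pu,u)\ge\frac34c_*\|(\D+k)u\|^2\ge c\|u\|^2_{\fH^1}$.
\end{proof}

Let $\mathbb B=\{k\in\R^d:|k|\le r_*\}$. For an operator function $Z$ on $\mathbb B$, let $\Op(Z)$ be the operator in $L_2(\R^d)$ whose fibers are $Z(k)$ for $k\in\mathbb B$ and zero otherwise. In particular, $\Pi_\eps:=\Op(\iota\iota^*)$ is the Fourier multiplier by the indicator of $\{|\eps\xi|\le r_*\}$. By \eqref{coer} and \eqref{small} with $k=\eps\xi$,
\begin{equation}\label{high}
\|\D^\alpha\cR_0(\zeta)(I-\Pi_\eps)\|\le C\eps^{2-|\alpha|},\qquad|\alpha|\le2 .
\end{equation}

\section{Complex deformation of the quasimomentum}\label{S3}

Fix $\delta\in(0,1]$. The parameters are subject to the following condition.

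\begin{condition}\label{Cond}
We have $\zeta\in\C\setminus\R_+$ and $R_1,R_2\in(0,\infty]$, and either

{\rm(a)} $\dist(\zeta,\mathcal T)\ge\delta$, or

{\rm(b)} $|\zeta|\ge1$ and $R_1=R_2=\infty$.
\end{condition}

Put $\sigma=\vk^{-2}\dist(\zeta,\R_+)\in(0,1]$ and
\begin{equation}\label{M}
M_j=\min\{\sigma^{-1},\,1+\vk R_j\}\ge1,\qquad M=\max\{M_1,M_2\}.
\end{equation}
Note that $\sigma^{-1}=c(\phi)$ if $|\zeta|\ge1$. From now on $z=\eps^2\zeta$. We assume that $\Im\zeta\ge0$; in the opposite case the signs of all imaginary shifts below are reversed.

\subsection{The vector field}

\begin{lemma}\label{Lfield}
There are constants $\vk_0\ge2$ and $c_\circ,C_\circ>0$ with the following property. Suppose that $\dist(\zeta,\mathcal T)\ge\delta$, $\lambda=\Re\zeta>0$, and $\sigma\le\delta/(2\vk_0^2)$. Put $H(\eta)=\vk^{-2}(L_0(\vk\eta)-\lambda\oQ)$. Then there is a smooth real vector field $v$, compactly supported in $\{|\eta|<2A\}$, such that $|v|\le1$, $|\nabla v|\le C_\circ$, and
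\begin{equation}\label{mourre}
\partial_{v(\eta)}H(\eta)+C_\circ H(\eta)^2\ge c_\circ,\qquad|\eta|\le2A .
\end{equation}
\end{lemma}

\begin{proof}
For $A\le|\eta|\le2A$ we have $H\ge c_*A^2/2$ and $|\nabla H|\le C$. There \eqref{mourre} holds for any $v$ with $|v|\le1$, if $C_\circ$ is large. It therefore suffices to achieve \eqref{mourre} for $|\eta|\le A$ and then to multiply $v$ by a fixed cut-off.

Let $\vk\ge\vk_0$. Then $\lambda\vk^{-2}\ge1/2$. By Euler's identity, for $|\eta|\le A$,
\[
\eta\cdot\nabla H=2H+2\lambda\vk^{-2}\oQ+O(\vk^{-1})\ge2H+q/2\ge q/4-4q^{-1}H^2,
\]
provided $\vk_0$ is large in terms of the initial data. We take $v=\eta/(2A)$.

Let $\vk\le\vk_0$. Then $\dist(\lambda,\mathcal T)\ge\delta/2$, so $(\eta,\vk,\lambda)$ belongs to the compact set
\[
|\eta|\le A,\qquad1\le\vk\le\vk_0,\qquad0\le\lambda\le\vk_0^2,\qquad\dist(\lambda,\mathcal T)\ge\delta/2 .
\]
At each point of this set there is a unit vector $e$ such that $\partial_eH$ is positive definite on the (possibly trivial) kernel of $H$. Then $\partial_eH+CH^2\ge c$ for some $C,c>0$, at this point and in a neighborhood of it. Choose finitely many such neighborhoods covering the set, with vectors $e_i$, and a subordinate smooth partition of unity $\psi_i$. Since $\partial_vH$ is linear in $v$, the field $v=\sum_i\psi_i(\eta,\vk,\lambda)e_i$ satisfies \eqref{mourre} for $|\eta|\le A$.
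\end{proof}

\subsection{The inverse symbol on the deformed contour}
A number $0<\sigma_0\le\delta/(2\vk_0^2)$ will be fixed in the next proof. In case (a), we call $\zeta$ \emph{near-real} if $\Re\zeta>0$ and $\sigma<\sigma_0$. For such $\zeta$ we take $v$ from Lemma~\ref{Lfield}; otherwise we put $v=0$. Define
\[
\gamma_\tau(k)=k-i\tau t\,v(k/t),\qquad k\in\mathbb B,\quad|\tau|\le1 .
\]
If $|k|\ge2At$, then $\gamma_\tau(k)=k$. If $|k|\le2At$, then $2t\le p(\gamma_\tau(k))\le5At$. We call these the \emph{outer} and \emph{inner} parts of the contour $\gamma_\tau(\mathbb B)$.

\begin{lemma}\label{Lkey}
There are $\sigma_0,\tau_0,t_*\in(0,1)$ such that, in case {\rm(a)} and for $t<t_*$,
\begin{equation}\label{key}
\bigl|\Phi(\gamma_\tau(k),z+i\nu t^2)^{-1}\bigr|\le\frac{C}{t^2(\sigma+\tau+\nu)},\qquad k\in\mathbb B,\quad\tau,\nu\in[0,\tau_0].
\end{equation}
If $\zeta$ is not near-real, the left-hand side is at most $Ct^{-2}$. In case {\rm(b)}, estimate \eqref{key} holds for $\tau=\nu=0$.
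\end{lemma}

\begin{proof}
Put $\theta=\sigma+\tau+\nu\le3$. By \eqref{outer}, only the inner part needs attention.

Let $\zeta$ be near-real, and write $k=t\eta$. By Lemma~\ref{Lfirst}, $F_2(k,\eps^2\lambda)=t^2H(\eta)$. We expand $\Phi$ at the real point $(k,\eps^2\lambda)$, with the increments $-i\tau tv$ and $i(\sigma+\nu)t^2$. By \eqref{cauchy},
\[
T:=t^{-2}\Phi(\gamma_\tau(k),z+i\nu t^2)=H_1-i\bigl(\tau\partial_vH+(\sigma+\nu)\oQ\bigr)+O(\theta(\theta+t)),
\]
where $H_1=t^{-2}\Phi(k,\eps^2\lambda)=H+O(t)$ is Hermitian. Let $u$ be a unit vector with $|Tu|\le\theta$. Then $|Hu|\le C(\theta+t)$. The term $H_1$ does not contribute to the imaginary part, and so \eqref{mourre} gives
\[
|Tu|\ge-\Im\langle Tu,u\rangle\ge\tau\bigl(c_\circ-C(\theta+t)^2\bigr)+q(\sigma+\nu)-C\theta(\theta+t).
\]
The constants here do not depend on $\sigma_0,\tau_0,t_*$. If these three numbers are small, the right-hand side is at least $c\theta$. Thus $|Tu|\ge\min\{1,c\}\theta$ for all unit vectors $u$, which is \eqref{key}. This fixes $\sigma_0$ and $\tau_0$.

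Now let $\zeta$ not be near-real. Then the distance from $\zeta+i\nu\vk^2$ to $[\lambda_\flat,\infty)$ is at least $\sigma_0\vk^2$. This is clear for $\Re\zeta>0$. For $\Re\zeta\le0$ the distance is at least $|\zeta-\lambda_\flat|\ge\max\{\delta,|\zeta|\}\ge\delta\vk^2$, by Lemma~\ref{Lthr}. Hence $|F_2^{-1}|\le(q\sigma_0t^2)^{-1}$. Since $|\Phi-F_2|\le Ct^3$, we get $|\Phi^{-1}|\le Ct^{-2}$ after decreasing $t_*$.

In case (b), use \eqref{diss} if $\Re\zeta>0$. If $\Re\zeta\le0$, repeat the last argument; the distance in question is now at least $|\zeta|=\vk^2$.
\end{proof}

\subsection{Estimates between cut-offs}
Suppose that Condition~\ref{Cond} holds and $t<t_*$. We fix
\[
\tau=\tau_0\bigl(1+\vk\max\{R_1,R_2\}\bigr)^{-1},\qquad \Sigma=\bigcup_{0\le\tau'\le\tau}\gamma_{\tau'}(\mathbb B);
\]
thus $\tau=0$ if one of the radii is infinite. By Lemma~\ref{Lkey}, $\Phi(\cdot,z)^{-1}$ is holomorphic near $\Sigma$. Since $(\sigma+\tau)^{-1}\le M/\tau_0$, we have
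\begin{equation}\label{sup}
|\Phi(k,z)^{-1}|\le Ct^{-2}M,\qquad k\in\gamma_\tau(\mathbb B).
\end{equation}

\begin{proposition}\label{Ploc}
Let $Z(k)$ be a function with values in bounded operators between $L_2$-spaces on $\Omega$, holomorphic near $\Sigma$. Suppose that $\|Z(k)\|\le\beta_0+\beta|\Phi(k,z)^{-1}|$ on $\gamma_\tau(\mathbb B)$. Then
\[
\|\chi_{R_1}\Op(Z)\chi_{R_2}\|\le C\beta_0+C\beta\,t^{-2}(M_1M_2)^{1/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two general facts.} Let $0\le\tau'\le\tau_0$, and let a scalar function $\varphi$ be holomorphic near the set swept by the contours from $\gamma_0(\mathbb B)$ to $\gamma_{\tau'}(\mathbb B)$. The form $\varphi\,dk_1\wedge\dots\wedge dk_d$ is closed, and the contours coincide near $\partial\mathbb B$. By the Stokes theorem,
\begin{equation}\label{stokes}
\int_{\mathbb B}\varphi(k)\,dk=\int_{\mathbb B}\varphi(\gamma_{\tau'}(k))\det\bigl(\mathbf 1_d-i\tau'(\nabla v)(k/t)\bigr)\,dk .
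\end{equation}
The determinant is uniformly bounded.

Next, let $R<\infty$ and $\tau'\vk R\le1$. Suppose that a weight $w\ge0$ satisfies $\int_{\mathbb B}w^2\|\wt f\|^2dk\le\Xi\|f\|^2$ for all $f=\chi_Rf$. Then, for the same $f$,
\begin{equation}\label{shift}
\int_{\mathbb B}w(k)^2\|\wt f(\gamma_{\pm\tau'}(k))\|^2dk\le e^{2d}\,\Xi\|f\|^2 .
\end{equation}
Indeed, the definition of $\wt f$ gives
\[
\wt f(\gamma_{\pm\tau'}(k))=\sum_\alpha\frac{(\mp\tau'\vk\,v(k/t))^\alpha}{\alpha!}\,\wt{x^\alpha f}(k).
\]
It remains to apply the hypothesis to each $x^\alpha f$ and to use $\|x^\alpha f\|\le R^{|\alpha|}\|f\|$. In particular, \eqref{shift} holds with $w=1$ and $\Xi=1$.

\emph{Step 2: a quadratic estimate.} Let $R=\min\{R_1,R_2\}$ and $w(k)=|\Phi(\gamma_\tau(k),z)^{-1}|$. We claim that
\begin{equation}\label{quad}
\int_{\mathbb B}w(k)^2\|\wt f(k)\|^2dk\le Ct^{-4}M_1M_2\|f\|^2,\qquad f=\chi_Rf .
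\end{equation}
If $R=\infty$, this follows from \eqref{sup}. If $\zeta$ is not near-real, it follows from $w\le Ct^{-2}$. In the remaining case, put $z'=z+i\tau t^2$. By \eqref{cauchy}, $|\Phi(\gamma_\tau(k),z)-\Phi(k,z')|\le C\tau t^2$, and by \eqref{key}, $\tau t^2w\le C$. The resolvent identity therefore gives $w(k)\le C|\Phi(k,z')^{-1}|$.

Further, $\Im(\Phi^{-1})=(\Phi^{-1})^*(-\Im\Phi)\Phi^{-1}$ and $\Im z'=t^2(\sigma+\tau)\ge\tau_0t^2/M$. Hence \eqref{diss} yields
\[
w(k)^2\le Ct^{-2}M\,\Im\operatorname{tr}\Phi(k,z')^{-1},\qquad k\in\mathbb B .
\]
So the integral in \eqref{quad} is at most $Ct^{-2}M\,|\int_{\mathbb B}\varphi\,dk|$, where
\[
\varphi(k)=\operatorname{tr}\Phi(k,z')^{-1}\cdot\bigl(\wt f(k),\wt f(k^*)\bigr)_\fH .
\]
By Lemma~\ref{Lkey} with $\nu=\tau$, we may apply \eqref{stokes} with $\tau'=\tau_0/(1+\vk R)$. On the new contour, $|\Phi(\cdot,z')^{-1}|\le Ct^{-2}\min\{M_1,M_2\}$. Together with \eqref{shift} for the unit weight, this gives $|\int_{\mathbb B}\varphi\,dk|\le Ct^{-2}\min\{M_1,M_2\}\|f\|^2$, and \eqref{quad} follows.

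\emph{Step 3.} Let $f_j=\chi_{R_j}f_j$. Applying \eqref{stokes} to $(Z(k)\wt f_2(k),\wt f_1(k^*))$, we get
\[
|(\Op(Z)f_2,f_1)|\le C\int_{\mathbb B}(\beta_0+\beta w(k))\,\|\wt f_2(\gamma_\tau(k))\|\,\|\wt f_1(\gamma_{-\tau}(k))\|\,dk .
\]
Use the Cauchy--Schwarz inequality, attaching $w$ to the function supported in the smaller ball, and then \eqref{quad} and \eqref{shift}. If one of the radii is infinite, then $\tau=0$, and neither \eqref{stokes} nor \eqref{shift} is needed in this step.
\end{proof}

\section{Main results}\label{S4}

\subsection{Formulation of the results}
The assumptions of Section~\ref{S1} are in force, $\vk=\max\{1,|\zeta|^{1/2}\}$, and $M_1,M_2,M$ are given by \eqref{M}. We write $\Delta_0$ and $\Delta_1$ for either operator in the corresponding line:
\begin{align*}
\Delta_0:&\quad\cR_\eps-\cR_0,\qquad\cR_\eps-\cR_0-\eps K;\\
\Delta_1:&\quad\D(\cR_\eps-\cR_0-\eps K),\qquad g^\eps b(\D)\cR_\eps-G .
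\end{align*}
The constants $t_*$ and $C$ depend on the initial data, $\delta$, and the coefficients of $L_0$ and $\oQ$. In case (b), and also for $|\zeta|\ge\vk_0^2$, the thresholds do not enter the proofs, and the constants depend only on the initial data.

\begin{theorem}\label{T1}
Under Condition~{\rm\ref{Cond}}, for $\eps\vk<t_*$ and $l=0,1$ we have
\begin{equation}\label{main}
\|\chi_{R_1}\Delta_l\,\chi_{R_2}\|\le C\vk^{l-2}(M_1M_2)^{1/2}\min\{1,\eps\vk M\}.
\end{equation}
\end{theorem}

For $s>1/2$, put $w_s=\langle x\rangle^{-s}$. Let $\Theta_s(r)=1$ for $r\ge1$, and for $0<r\le1$ let
\[
\Theta_s(r)=\begin{cases}r^{s-1/2},&1/2<s<3/2,\\ r(1+|\ln r|)^{1/2},&s=3/2,\\ r,&s>3/2.\end{cases}
\]

\begin{theorem}\label{T2}
Let $s>1/2$, $\zeta\notin\R_+$, $\dist(\zeta,\mathcal T)\ge\delta$, and $\eps\vk<t_*$. Then
\begin{gather}
\|w_s\cR_\eps w_s\|+\|w_s\cR_0w_s\|\le C_s\vk^{-1},\label{lap}\\
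\|w_s\Delta_lw_s\|\le C_s\vk^{l-1}\Theta_s(\eps\vk^2),\qquad l=0,1.\label{weighted}
\end{gather}
Let $\lambda\ge0$, $\dist(\lambda,\mathcal T)\ge\delta$, and $\eps\max\{1,\lambda^{1/2}\}<t_*$. Then the operators in \eqref{lap} and \eqref{weighted} have norm limits at $\zeta=\lambda\pm i0$. These limits satisfy \eqref{lap} and \eqref{weighted}, and also \eqref{main} with $R_j<\infty$ and $M_j=1+\vk R_j$.
\end{theorem}

For the approximations of higher order, we use the polynomials \eqref{rec}. Put
\begin{align*}
\mathcal X_N(\zeta)&=\sum_{j=0}^N\eps^jX_j(x/\eps;\D,1,\zeta)\,\Pi_\eps,\\
\mathcal L_N(\zeta)&=B^0-\zeta\oQ+\sum_{j=1}^{N-1}\eps^jF_{j+2}(\D,1,\zeta),
\end{align*}
where the periodic coefficients stand to the left of the derivatives. The operator $\mathcal L_N$ has constant coefficients.

\begin{theorem}\label{T3}
Suppose that Condition~{\rm\ref{Cond}} holds, $\eps\vk<t_*$, and $N\ge2$. Then $\mathcal L_N(\zeta)$ is invertible on the range of $\Pi_\eps$. The operator
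\[
\cR_\eps^{(N)}(\zeta)=\mathcal X_N(\zeta)\,\mathcal L_N(\zeta)^{-1}\mathcal X_N(\zeta^*)^*
\]
satisfies, for $l=0,1$,
\[
\|\chi_{R_1}\D^l(\cR_\eps-\cR^{(N)}_\eps)\chi_{R_2}\|\le C\eps^{2-l}+C(C_2\eps\vk)^N\vk^{l-2}(M_1M_2)^{1/2}M .
\]
Here $C_2=5AC_1$, and $C$ and $t_*$ do not depend on $N$.
\end{theorem}

\begin{theorem}\label{T4}
There are $c>0$ and an operator of the class considered, with $d=1$, $n=2$, smooth coefficients, and no lower order terms, for which the following holds when $|\zeta|\ge1$ and $\eps\vk\le c$. If $\zeta\notin\R_+$ and $R_1,R_2\in[\vk^{-1},\infty]$, then
\begin{equation}\label{low1}
\|\chi_{R_1}(\cR_\eps-\cR_0)\chi_{R_2}\|\ge c\,\vk^{-2}(M_1M_2)^{1/2}\min\{1,\eps\vk M\}.
\end{equation}
If $\zeta=\lambda+i0$ and $s>1/2$, then
\begin{equation}\label{low2}
\|w_s(\cR_\eps-\cR_0)w_s\|\ge c_s\vk^{-1}\Theta_s(\eps\vk^2),\qquad c_s>0.
\end{equation}
\end{theorem}

\subsection{Discussion}
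Case (b) of Theorem~\ref{T1} contains \eqref{old0} and \eqref{old1} for $\eps|\zeta|^{1/2}<t_*$. For larger $\eps|\zeta|^{1/2}$ those estimates express no cancellation: they follow by bounding each operator separately. The new content of Theorem~\ref{T1} is the case of finite radii.

Theorem~\ref{T2} removes the restriction $\sigma<1/2$ from the result of \cite{BSu4} on the points $\lambda\pm i\eps^\sigma$. It also allows zero absorption and gives the rate of convergence.

For $N=2$ and fixed $\zeta$, Theorem~\ref{T3} gives the order $\eps^2$ known from \cite{BSu2,Su2}. The gain appears near the spectrum. At $\zeta=\lambda+i\nu$, with $\lambda\ge1$ and $N$ fixed, the error \eqref{newN} remains $O(\eps^2)$ for $\eps^{N/2-1}\le\nu\le1$.

\section{Proof of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}\label{S5}

\subsection{Reduction to symbols}
Let $\mathcal D=\D+k$ and $l\in\{0,1\}$. In this subsection, $O(\cdot)$ refers to the operator norm in $L_2(\R^d)$. By Lemma~\ref{Lkey} with $\tau=\nu=0$, all the matrices $\Phi(k,z)$ are invertible on $\mathbb B$. By \eqref{schur} and \eqref{far},
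\begin{equation}\label{repr}
\D^l\cR_\eps=\eps^{2-l}\Op(\mathcal D^lXF^{-1}Y)+O(\eps^{2-l}).
\end{equation}
Each approximation $\cR'$ has a representation of the same form,
\begin{equation}\label{repr2}
\D^l\cR'=\eps^{2-l}\Op(\mathcal D^lX'\Phi^{-1}Y')+O(\eps^{2-l}),
\end{equation}
according to the following table:
\[
\begin{array}{c|c|c|c|c|c}
\cR'&X'&\Phi&Y'&l&\text{order }N\\ \hline
\cR_0&\iota&F_2&\iota^*&0&1\\
\cR_0+\eps K&\iota+\mathsf s(k)X_1&F_2&\iota^*&0,1&1\\
\cR_\eps^{(N)}&X^{(N)}&F^{(N)}&Y^{(N)}&0,1&N
\end{array}
\]
In the first two rows the main term is $\D^l\cR'\Pi_\eps$, by Lemma~\ref{Lfirst}. The remainder $\D^l\cR'(I-\Pi_\eps)$ is estimated by \eqref{high} and \eqref{stek}, with the help of the identity
\[
\eps D_jK=\bigl((D_j\Lambda)^\eps b(\D)+(D_j\wt\Lambda)^\eps+\eps\Lambda^\eps b(\D)D_j+\eps\wt\Lambda^\eps D_j\bigr)S_\eps\cR_0 .
\]
In the third row there is no remainder. Indeed, by homogeneity $\mathcal X_N=\Op(X^{(N)}\iota^*)$, and $\mathcal L_N$ has the symbol $\eps^{-2}F^{(N)}(\eps\xi,\eps,z)$. This also proves the invertibility asserted in Theorem~\ref{T3}.

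We have $\mathcal D\iota=k\iota$ and $\mathsf s(k)=1+O(p)$. Hence \eqref{geom} gives, in all three rows and for complex $|k|\le r_*$,
\begin{gather}
\|\mathcal D^lX\|+\|\mathcal D^lX'\|\le Cp^l,\qquad\|Y\|+\|Y'\|\le C,\label{size}\\
p^{-l}\|\mathcal D^l(X-X')\|+\|Y-Y'\|+p^{-2}|F-\Phi|\le C(C_1p)^N.\label{diff}
\end{gather}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}
The symbol $Z=\mathcal D^l(XF^{-1}Y-X'\Phi^{-1}Y')$ is holomorphic near $\Sigma$, and
\[
Z=\mathcal D^l\bigl((X-X')F^{-1}Y+X'F^{-1}(Y-Y')+X'F^{-1}(\Phi-F)\Phi^{-1}Y'\bigr).
\]
By \eqref{size} and \eqref{diff},
\begin{equation}\label{Z}
\|Z\|\le Cp^l|F^{-1}|\bigl((C_1p)^N+|F-\Phi|\,|\Phi^{-1}|\bigr).
\end{equation}
On the inner part of $\gamma_\tau(\mathbb B)$ we have $p\le5At$, so that \eqref{diff} and \eqref{sup} yield
\[
\|Z\|\le Ct^l(C_2t)^NM\,|F^{-1}| .
\]
On the outer part, \eqref{outer} gives $\|Z\|\le Cp^{l-2}(C_1p)^N$. This is at most $\beta_0$, where $\beta_0=Ct^{l-1}$ if $N=1$, and $\beta_0=C$ if $N\ge2$. Since $\eps^{2-l}t^{l-2}=\vk^{l-2}$, Proposition~\ref{Ploc} and relations \eqref{repr}, \eqref{repr2} imply
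\[
\|\chi_{R_1}\D^l(\cR_\eps-\cR')\chi_{R_2}\|\le C\eps^{2-l}(1+\beta_0)+C\vk^{l-2}(C_2t)^N(M_1M_2)^{1/2}M .
\]
For $N\ge2$ this is Theorem~\ref{T3}. For $N=1$ the first term is at most $C\vk^{l-2}t$, and we obtain \eqref{main} with $tM$ in place of the minimum, for all the operators $\Delta_l$ except the flux.

To get the other member of the minimum, we estimate \eqref{repr} and \eqref{repr2} separately. By \eqref{size} and \eqref{outer}, on the contour
\[
\|\mathcal D^lX'\Phi^{-1}Y'\|\le Cp^l|\Phi^{-1}|\le Ct^{l-2}+Ct^l|\Phi^{-1}|,
\]
and likewise for $\mathcal D^lXF^{-1}Y$. By Proposition~\ref{Ploc},
\begin{equation}\label{apriori}
\|\chi_{R_1}\D^l\cR_\eps\chi_{R_2}\|+\|\chi_{R_1}\D^l\cR'\chi_{R_2}\|\le C\vk^{l-2}(M_1M_2)^{1/2}.
\end{equation}

It remains to treat the flux. In view of the gradient estimate, it suffices to bound $g^\eps b(\D)(\cR_0+\eps K)-G$. The operator $G\Pi_\eps$ has the fibers $\eps\,\mathsf s(k)\,g\bigl(b(k)\iota+b(\D)X_1\bigr)F_2^{-1}\iota^*$, while $G(I-\Pi_\eps)=O(\eps)$ by \eqref{high} and \eqref{stek}. Comparing with \eqref{repr2}, we find
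\[
g^\eps b(\D)(\cR_0+\eps K)-G=\eps\Op\Bigl(g\,b(k)\bigl((1-\mathsf s)\iota+\mathsf sX_1\bigr)F_2^{-1}\iota^*\Bigr)+O(\eps).
\]
On the contour this symbol is bounded by $Cp^2|F_2^{-1}|\le C+Ct^2|F_2^{-1}|$. So the norm between the cut-offs is at most $C\eps(M_1M_2)^{1/2}=C\vk^{-1}t(M_1M_2)^{1/2}$. Since $t\le\min\{1,tM\}$, Theorem~\ref{T1} is proved. \qed

\subsection{Proof of Theorem \ref{T2}}
Split $\R^d$ into the ball $\{|x|\le1\}$, which has index $0$, and the layers $\{2^{j-1}<|x|\le2^j\}$, $j\ge1$. We have $1+2^j\vk\le2^{j+1}\vk$. By \eqref{main}, the $(i,j)$ block of $w_s\Delta_lw_s$ has norm at most
\[
C_s\vk^{l-1}2^{(1/2-s)(i+j)}\min\bigl\{1,2^{\max\{i,j\}}\eps\vk^2\bigr\}.
\]
The norm of a block matrix does not exceed the $\ell_2$-norm of the norms of its blocks. We sum first over the smaller index and then use the elementary relation
\begin{equation}\label{Theta}
\sum_{j\ge0}2^{(1-2s)j}\min\{1,2^jr\}^2\asymp\Theta_s(r)^2 .
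\end{equation}
This gives \eqref{weighted}. In the same way, \eqref{apriori} gives \eqref{lap}.

Now fix $\eps$, $\lambda$, and $R_1=R_2=R<\infty$, and let $\zeta=\lambda\pm i\nu$ with small $\nu>0$. Differentiate the representations of $\D^l\cR_\eps$, $\D^l\cR'$, and $G$ found above with respect to $\zeta$. The derivatives of the remainders are bounded uniformly in $\nu$, by \eqref{far}, \eqref{high}, and the holomorphy of $E$. The derivatives of the symbols are holomorphic near $\Sigma$. They are bounded on $\gamma_\tau(\mathbb B)$ uniformly in $\nu$, by \eqref{sup} and the inequality $M\le1+\vk R$.

By Proposition~\ref{Ploc} with $\beta=0$, the operators between the cut-offs $\chi_R$ are therefore Lipschitz in $\nu$, and have norm limits as $\nu\to0$. Thus each block converges. Since the blocks have a square summable majorant, the weighted operators converge in norm. All the estimates pass to the limit. \qed

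\section{Proof of Theorem \ref{T4}}\label{S6}

\subsection{The example}
Let $\Gamma=2\pi\mathbb Z$, $m=n=2$, $b(\D)=D\mathbf 1_2$, $a_1=0$, $Q=0$, and
\[
Q_0(x)=g(x)^{-1}=\begin{pmatrix}1&e^{-ix}/2\\ e^{ix}/2&1\end{pmatrix}.
\]
By \eqref{cell}, $\wt g$ is constant, and so $g^0=(\overline{g^{-1}})^{-1}=\mathbf 1_2=\oQ$. Write $\zeta=\omega^2$ with $\Im\omega>0$; then $|\omega|=\vk$. The kernel of $\cR_0$ is $\frac i{2\omega}e^{i\omega|x-y|}\mathbf 1_2$.

Since $gQ_0=\mathbf 1_2$, we have $B_\eps-\zeta Q_0^\eps=(D-\omega Q_0^\eps)g^\eps(D+\omega Q_0^\eps)$. Hence
\[
\cR_\eps=\frac1{2\omega}\bigl((D-\omega Q_0^\eps)^{-1}-(D+\omega Q_0^\eps)^{-1}\bigr).
\]
Solutions of $u'=i\omega Q_0^\eps u$ decay exponentially to the right, and solutions of $u'=-i\omega Q_0^\eps u$ decay to the left. Therefore, for $x>y$ the kernel of $\cR_\eps$ equals $\frac i{2\omega}U(x,y)$, where $\partial_xU=i\omega Q_0^\eps U$ and $U(y,y)=\mathbf 1_2$.

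We solve this system by the classical passage to a rotating frame. For the unknowns $(u_1,e^{-ix/\eps}u_2)$ it has the constant matrix
\[
i\omega\mathbf 1_2+i\begin{pmatrix}0&\omega/2\\ \omega/2&-1/\eps\end{pmatrix}.
\]
The last matrix has the eigenvalues $h=(\sqrt{1+\eps^2\omega^2}-1)/(2\eps)$ and $-h-1/\eps$. With $r=x-y$ and $\kappa=h/(2h+1/\eps)$, we obtain
\[
U_{11}(x,y)=e^{i\omega r}\bigl((1-\kappa)e^{ihr}+\kappa e^{-i(h+1/\eps)r}\bigr).
\]
Let $t\le1/2$. Then $|h|\ge\eps\vk^2/5$ and $|\kappa|\le t^2$. Also $|\Im h|\le t\Im\omega$, because $h$ is real for real $\omega$ and $|dh/d\omega|\le t$.

Let $f(y)=e^{i\omega y}(1,0)^{\mathrm T}$ on $(-\ell,0)$, and $f=0$ elsewhere. If $x>0$ and $(x+\ell)\Im\omega\le1$, the first component of $(\cR_\eps-\cR_0)f$ at $x$ equals
\[
\frac{i\ell}{2\omega}\,e^{i\omega x}\bigl(\beta e^{ihx}-1+O(t^2)\bigr),\qquad\beta=\frac1\ell\int_0^\ell e^{ihy}dy .
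\]

For $|\Im a|\le1$, the distance in $L_2(0,1)$ from $1$ to the line $\C e^{iax}$ is at least $c\min\{1,|a|\}$. Indeed, this distance is continuous in $a$ and positive for $a\ne0$; it equals $|a|/\sqrt{12}+O(|a|^2)$ near zero and tends to $1$ at infinity. Let $I\subset\R_+$ be an interval of length $|I|\ge(2\vk)^{-1}$ on which $(x+\ell)\Im\omega\le1$. Then $|h||I|\ge t/10$, so the term $O(t^2)$ is negligible for small $t$. Rescaling $I$ to $(0,1)$, we conclude that
\begin{equation}\label{test}
\|(\cR_\eps-\cR_0)f\|_{L_2(I)}\ge c\,\vk^{-1}(\ell|I|)^{1/2}\min\{1,\eps\vk^2|I|\}\,\|f\| .
\end{equation}
By continuity, this also holds for real $\omega=\lambda^{1/2}$.

\subsection{The lower bounds}
Passing to the adjoint if necessary, we may assume that $R_1\ge R_2$. Put $\ell_j=M_j/(2\vk)$. Then $(2\vk)^{-1}\le\ell_j\le R_j$. Moreover, $\ell_j\Im\omega\le1/2$, because $\Im\omega=\vk\sin(\phi/2)\le\vk/c(\phi)$. Estimate \eqref{test} with $\ell=\ell_2$ and $I=(0,\ell_1)$ gives \eqref{low1}.

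For real $\omega$, take $\ell=1$ and $I=(2^j,2^{j+1})$, $j\ge0$. We square \eqref{test}, multiply by $2^{-2sj}$, and sum over $j$. By \eqref{Theta}, this gives \eqref{low2}. \qed

\begin{remark}
{\rm For finite radii, neither the smallness of $\eps\vk$ nor the separation from $\mathcal T$ can be dropped in Theorem~\ref{T1}. Take the Mathieu operator $B_\eps=D^2+1+\cos(x/\eps)$ with $Q_0=1$. Then $B^0=D^2+1$ and $\mathcal T=\{1\}$. By the classical theory of Hill's equation \cite{E}, the spectrum of $B_\eps$ begins at a point $\lambda_\eps<1$ with $\lambda_\eps\to1$, and has an open gap near $(2\eps)^{-2}$. The Green function of $B_\eps$ blows up at $\lambda_\eps$ and at the edges of this gap, while that of $B^0$ stays bounded there.}
\end{remark}

\section{A special case. Application of the general results}\label{S7}

\subsection{The case of the zero cubic term}
The factor $M$ in $\eps\vk M$ comes from the term $F_3$. A similar role of the cubic term in nonstationary problems was found in \cite{Su4}.

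\begin{proposition}\label{Pcubic}
If $F_3=0$, then $\eps\vk M$ in \eqref{main} can be replaced by $\eps\vk+\eps^2\vk^2M$. In particular, for $\zeta\notin\R_+$, $|\zeta|\ge1$, and $\eps|\zeta|^{1/2}<t_*$,
\[
\|\cR_\eps-\cR_0\|\le C\bigl(\eps|\zeta|^{-1/2}c(\phi)+\eps^2c(\phi)^2\bigr).
\]
The condition $F_3=0$ holds if $n=1$, $b(\D)=\D$, $g$ is real, and $a_j=0$.
\end{proposition}

\begin{proof}
Now $|F-F_2|\le Cp^4$. On the inner part of the contour, \eqref{Z} with $N=1$ gives $\|Z\|\le Ct^l(t+t^2M)|F^{-1}|$. The rest of the proof of Theorem~\ref{T1} is unchanged.

In the scalar real case and for real $k,z$, complex conjugation commutes with $J$ and $P_2$ and anticommutes with $P_1$. By \eqref{rec}, the number $F_3$ is purely imaginary. Since it is also Hermitian, it vanishes.
\end{proof}

\subsection{The scalar elliptic operator}
If $n=1$, then $L_0$ is a strictly convex quadratic polynomial, and $\mathcal T=\{\lambda_\flat\}$. Hence \eqref{newW} holds at every point $\lambda>\lambda_\flat$ of the effective spectrum. This applies to the Schr\"odinger operator
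\[
(\D-\mathbf A^\eps)^*g^\eps(\D-\mathbf A^\eps)+\eps^{-1}v^\eps+\mathcal V^\eps+c_5Q_0^\eps,\qquad\overline v=0,
\]
which is brought to the form \eqref{B} in \cite[Subsection 9.1]{MSu1}.

\subsection{Functions of the operator}

\begin{proposition}
Let $Q_0=\mathbf 1_n$ and $s>3/2$. Let $\mathcal I$ be the set of $\lambda>0$ with $\dist(\lambda,\mathcal T)>\delta$ and $\eps\max\{1,\lambda^{1/2}\}<t_*$. Then the spectrum of $B_\eps$ in $\mathcal I$ is absolutely continuous. For every bounded Borel function $\psi$ vanishing outside $\mathcal I$,
\[
\|w_s(\psi(B_\eps)-\psi(B^0))w_s\|\le C_s\,\eps\int_{\mathcal I}|\psi(\lambda)|\max\{1,\lambda^{1/2}\}\,d\lambda .
\]
\end{proposition}

\begin{proof}
By \eqref{lap} and Stone's formula, the spectral measures of $B_\eps$ and $B^0$ on the dense set $w_sL_2$ are absolutely continuous in $\mathcal I$. Their densities are the jumps of the resolvents across the real axis, divided by $2\pi i$. It remains to integrate \eqref{weighted} with $l=0$.
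\end{proof}

The right-hand side does not change if $\psi(\lambda)$ is multiplied by $e^{-iT\lambda}$ or $e^{-iT\sqrt\lambda}$. Thus, after localization to a compact set of positive energies disjoint from $\mathcal T$, the Schr\"odinger and wave evolutions are homogenized in the weighted norm with an error $O(\eps)$, uniformly in time $T\in\R$.

\end{document}
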